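\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tr}{\mathrm{Tr}}

\title{Silent periods and trace formulae\\ in Toeplitz quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The singularities of the trace of an elliptic Toeplitz operator lie at periods of its flow. We study the converse, for operators generating holomorphic flows on a polarized manifold, perturbed by invariant terms of lower order. On every polarized manifold other than a curve of positive genus, we construct an operator all of whose orbits are closed and whose trace is smooth at every nonzero time. More generally, the expansions at all periods can be prescribed simultaneously and to all orders. On a curve of positive genus, infinitely many periods are always singular.
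\end{abstract}

\section{Introduction}

The trace of the unitary group of a positive elliptic operator of first order can be singular only at periods of the associated Hamiltonian flow. This is the Poisson relation, established in \cite{ch}, \cite{dg} for Laplacians and pseudodifferential operators and in \cite{bg} for Toeplitz operators. The trace formula describes the singularity at a clean period. Paoletti \cite{p} obtained a local form of it for Toeplitz operators that generate holomorphic flows on a positive line bundle.

To recover the dynamics from the spectrum one needs the converse, and the obstacle is cancellation among orbits with the same period. Koval and Vig \cite{kv} constructed convex planar domains whose wave trace has any prescribed finite degree of smoothness near one period, and called the orbits involved silent. They also record a remark of Colin de Verdi\`ere: nothing obvious prevents a wave trace from being smooth at \emph{all} nonzero times. Here we decide when this can happen for the operators of \cite{p}, including the lower order terms allowed there. The answer depends only on the underlying manifold.

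Let $M$ be a connected complex projective manifold of dimension $d\ge1$, and $A$ an ample line bundle on $M$. Fix any Hermitian metric $h$ on $A$ with curvature $-2i\omega$, where $\omega$ is K\"ahler. Set $dV_M=\omega^{d}/d!$, so that $\pi^{-d}\,\mathrm{vol}(M)=c_1(A)^d/d!$. The Hardy space of the unit circle bundle $X\subseteq A^*$ is $H(X)=\bigoplus_{k\ge0}H_k$, where $H_k\cong H^0(M,A^{\otimes k})$. Let $\Pi_k$ be the orthogonal projector onto $H_k$, and for $a\in\mathcal C^\infty(M)$ put $Q_k(a)=\Pi_k\,a\,\Pi_k$.

As in \cite{p}, a real function $f$ on $M$ is \emph{compatible} if its Hamiltonian flow is holomorphic. The contact lift $\widetilde\upsilon_f$ of its Hamiltonian vector field then defines a self-adjoint first order Toeplitz operator $T_f=i\widetilde\upsilon_f$ on $H(X)$, which is elliptic if $f>0$.

\begin{defn}
A \emph{lower order term} is an operator $B=\bigoplus_kB_k$, with $B_k$ self-adjoint on $H_k$, for which there are real $b_l\in\mathcal C^\infty(M)$ such that
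$$
\Big\|B_k-\sum_{l<N}k^{-l}Q_k(b_l)\Big\|=O\left(k^{-N}\right)\quad\text{for every }N.
$$
We call $b=\sum_l\hbar^lb_l$ the \emph{symbol} of $B$, and write $\sigma=b_0$.
\end{defn}

These are the $S^1$-invariant self-adjoint Toeplitz operators of order zero. By Borel summation, every real formal series $b$ is the symbol of one of them. If $f>0$ is compatible and $\lambda_1\le\lambda_2\le\cdots$ are the eigenvalues of $T=T_f+B$, the trace of $T$ is the tempered distribution
$$
\Theta_T(\tau)=\sum_je^{i\lambda_j\tau}.
$$

\begin{defn}
We call $T$ \emph{silent} if $\Theta_T$ is smooth on $\R\setminus\{0\}$.
\end{defn}

The main case is $f=1$. Then $T_1$ acts on $H_k$ as multiplication by $k$, and its flow is the circle action. Every point of $X$ is periodic, so the fixed locus at each period $2\pi m$ is as large as it can be. Let $T=T_1+B$, and let $\chi\in\mathcal C_0^\infty(\R)$ equal $1$ near $2\pi m$ and vanish near the other points of $2\pi\Z$. As $\lambda\to+\infty$ we have
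\begin{equation}\label{eqn:expansion}
\left\langle\Theta_T,\chi\,e^{-i\lambda(\cdot)}\right\rangle\sim2\pi\,e^{-2\pi im\lambda}\sum_{n\ge0}c_{n,m}\,\lambda^{d-n}.
\end{equation}
The numbers $c_{n,m}=c_{n,m}(B)$ determine $\Theta_T$ up to a smooth function, and they always satisfy
\begin{equation}\label{eqn:forced}
c_{n,-m}=\overline{c_{n,m}},\qquad c_{0,0}=\pi^{-d}\,\mathrm{vol}(M),\qquad c_{d+1,0}=0
\end{equation}
(Lemma \ref{lem:trace} below).

\begin{thm}\label{thm:main}
With the above notation, the following holds.
\begin{enumerate}
\item Assume that $d\ge2$ or $M=\mathbb{CP}^1$. Let $a_{n,m}$ $(n\ge0,\ m\in\Z)$ be complex numbers satisfying the relations (\ref{eqn:forced}). Suppose that $a_{n,m}=O(|m|^{-\infty})$ for each $n$, and that
$$
\rho(s)=\sum_{m}a_{0,m}\,e^{-2\pi ims}>0\qquad(s\in\R).
$$
Then there is a lower order term $B$ with $c_{n,m}(B)=a_{n,m}$ for all $n$ and $m$.
\item Assume that $M$ is a curve of positive genus. Then $\sum_m|c_{0,m}(B)|=\infty$ for every lower order term $B$.
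\end{enumerate}
\end{thm}

\begin{cor}\label{cor:main}
There is a silent operator $T_f+B$ on $H(X)$, with $f>0$ compatible, if and only if $M$ is not a curve of positive genus. In that case, moreover:
\begin{enumerate}
\item Every symmetric subset of $2\pi\Z$ containing $0$ is the singular support of the trace of some $T_1+B$.
\item For a suitable $B$, the operator $T=T_1+B$ satisfies
\begin{equation}\label{eqn:pure}
\Theta_T(\tau)-c_1(A)^d\left(\frac{i}{\tau+i0}\right)^{d+1}\in\mathcal C^\infty(\R).
\end{equation}
\item Let $(M',A')$ be any polarized manifold of the same dimension, also not a curve of positive genus. There are operators $T$ and $T'$ of the above type on $(M,A)$ and $(M',A')$, with periodic flows, such that $\Theta_T-\Theta_{T'}\in\mathcal C^\infty(\R)$ and $\lambda_j-\lambda_j'\to0$.
\end{enumerate}
\end{cor}

Thus in dimension $d\ge2$ the singularities of the trace, taken all together, determine neither the periods, nor the Hilbert polynomial, nor the topology of $M$.

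We add some comments on earlier work and on the scope of the result.

Perturbations of operators with periodic flow have been studied since \cite{w} and \cite{cdv}. The expansion of the spectral measures of $B_k$ is also known; see \cite{guw}. It is classical that the subprincipal symbol can make the leading coefficient at a period vanish \cite{sv}, and silent operators are easy to find in special geometries. For example, the Landau Hamiltonian of a flat torus has equally spaced eigenvalues, so its square root has a trace that is smooth for $\tau\ne0$. What is new here is the control of all orders at all periods on an arbitrary polarized manifold, together with the exact list of exceptions.

The construction was suggested by a second explicit example. On $\mathbb{CP}^d$, with the hyperplane bundle and the Fubini--Study metric, $H(X)$ has the monomial basis $z^\alpha$, $\alpha\in\mathbb N_0^{d+1}$. The polynomial
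$$
P(\alpha)=\sum_{r=1}^{d+1}\binom{\alpha_1+\cdots+\alpha_r+r-1}{r}
$$
of Cantor and Chowla \cite{cho} is a bijection onto $\mathbb N_0$. The operator multiplying $z^\alpha$ by $\big((d+1)!\,(P(\alpha)+1)\big)^{1/(d+1)}$ has the form $T_1+B$, and its eigenvalues are exactly $((d+1)!\,j)^{1/(d+1)}$, $j\ge1$.

No such enumeration is available on a general $M$, and the difficulty lies at the critical points of $\sigma$. Each of them contributes to $c_{n,m}$ terms that decay only polynomially in $m$, or grow. We cancel these contributions in groups, by means of exact local models. Opposite Maslov factors drive the cancellation, as in \cite{kv}. Singularities of push-forward densities at critical values are also compared across translates in \cite{lai}, for a problem on surfaces in $\R^3$.

The lower order term is essential to the construction. We do not settle Colin de Verdi\`ere's question for Laplacians, and we do not claim that the operators in statement 3 of the Corollary are exactly isospectral.

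\section{Preliminaries.}

We use three known facts. Throughout, $\hbar$ is a formal variable standing for $1/k$.

\smallskip
(A) There is a star product $\star$ on $\mathcal C^\infty(M)[[\hbar]]$ such that $Q_k(a)Q_k(a')\sim Q_k(a\star a')$ in operator norm \cite{bms}, \cite{sch}, \cite{ks}. It has unit $1$ and satisfies $\overline{a\star a'}=\overline{a'}\star\overline a$. Its coefficients are bidifferential operators determined locally by $\omega$, and where $\omega$ is flat it is the anti-Wick product. By the Banach--Steinhaus theorem, the remainder estimates are uniform for $a,a'$ in bounded subsets of $\mathcal C^\infty(M)$.

\smallskip
(B) The expansion of the Szeg\H o kernel on the diagonal \cite{z}, \cite{lu} gives $\mathrm{trace}\,Q_k(a)\sim\Tr(a)$, where
$$
\Tr(a)=(\pi\hbar)^{-d}\int_Ma\,\left(1+\hbar\varrho_1+\hbar^2\varrho_2+\cdots\right)dV_M.
$$
The $\varrho_l$ are local curvature invariants, and vanish where $\omega$ is flat. By (A), $\Tr$ vanishes on $\star$-commutators. By Riemann--Roch, $\Tr(1)$ is a polynomial in $1/\hbar$.

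\smallskip
(C) Let $(x,\xi)$ be Darboux coordinates for the Poisson structure of $\star$ on a ball $U$; as measures, $dx\,d\xi=2^d\,dV_M$. There is a series of differential operators $S=1+\hbar S_1+\cdots$ on $U$ with $S(a\star a')=Sa\,\#\,Sa'$, where $\#$ is the Moyal product. The functionals
\begin{equation}\label{eqn:canonical}
a\longmapsto(2\pi\hbar)^{-d}\int Sa\;dx\,d\xi\qquad(\mathrm{supp}\,a\Subset U)
\end{equation}
do not depend on the choices, and glue to a trace on $M$. Any other trace is a multiple of this one by a formal series in $\hbar$. See \cite[\S\S2--4]{gr}.

\begin{lem}\label{lem:normalization}
The operator $S$ may be chosen real, and $\Tr$ coincides with (\ref{eqn:canonical}).
\end{lem}

\textit{Proof.} Complex conjugation reverses both products, so $\overline S$ is also an equivalence. Hence $\overline S=Se^{D}$ for a derivation $D=O(\hbar)$ of $\star$. Conjugating this identity gives $\overline D=-D$. Therefore $Se^{D/2}$ is a real equivalence.

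By (C), $\Tr$ is $\kappa(\hbar)$ times the trace (\ref{eqn:canonical}). By locality, $\kappa$ is determined by the germ of $\omega$ at any one point. Modify $h$ in a small ball so that $\omega$ stays K\"ahler and becomes flat on a smaller ball. This does not change $\kappa$, since $\omega$ is unchanged elsewhere. On the flat ball all $\varrho_l$ vanish, and we may take for $S$ the formal heat operator that converts anti-Wick symbols into Weyl symbols. This operator preserves integrals, so $\kappa=1$.
\hfill Q.E.D.

\bigskip

Let $B$ be a lower order term with symbol $b$. Let $E(t)=\sum_l\hbar^lE_l(t)$ be the unique formal solution of
$$
\partial_tE=i\,b\star E,\qquad E(0)=1.
$$
Solving order by order, we see that $E_l(t)$ is $e^{it\sigma}$ times a polynomial in $t$. The coefficients of this polynomial are smooth functions determined locally by $b_0,\dots,b_l$. For $l\ge1$, the function $b_l$ enters $E_l$ only through the summand $it\,b_l\,e^{it\sigma}$. Define $z_l\in\mathcal C^\infty(\R)$ by
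$$
\Tr\,E(t)=\sum_{l\ge0}\hbar^{l-d}z_l(t).
$$
In particular,
\begin{equation}\label{eqn:z0}
z_0(t)=\pi^{-d}\int_Me^{it\sigma}\,dV_M.
\end{equation}
The numbers $z_l(0)$ are the coefficients of $\Tr(1)$. They do not depend on $b$, and they vanish for $l>d$.

Next define $r_n\in\mathcal C^\infty(\R)$ by substituting $\lambda+i\partial_t$ for $k=1/\hbar$:
\begin{equation}\label{eqn:r}
\sum_{n\ge0}\lambda^{d-n}r_n=\sum_{l\ge0}(\lambda+i\partial_t)^{d-l}z_l,
\qquad
r_n=\sum_{l=0}^n\binom{d-l}{n-l}(i\partial_t)^{n-l}z_l.
\end{equation}

\begin{lem}\label{lem:trace}
Let $T=T_1+B$. Then $\Theta_T$ is smooth off $2\pi\Z$. The expansion (\ref{eqn:expansion}) holds with $c_{n,m}=r_n(2\pi m)$, and its left hand side decreases rapidly as $\lambda\to-\infty$. In particular, $\Theta_T$ is smooth near $2\pi m$ if and only if $c_{n,m}=0$ for all $n$. The relations (\ref{eqn:forced}) hold.
\end{lem}

\textit{Proof.} Put $E^N_k(t)=\sum_{l<N}k^{-l}Q_k(E_l(t))$. By (A), we have $\|(\partial_t-iB_k)E^N_k\|=O(k^{-N})$, locally uniformly in $t$. Since $B_k$ is self-adjoint, Duhamel's formula gives $\|e^{itB_k}-E^N_k(t)\|=O(k^{-N})$. The differential equation gives the same bound for each $t$-derivative. By (B), therefore,
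$$
Z_k(t):=\mathrm{trace}\,e^{itB_k}\sim\sum_lk^{d-l}z_l(t)\quad\text{in }\mathcal C^\infty(\R).
$$

For any $\chi\in\mathcal C_0^\infty(\R)$, with $\widehat\chi(u)=\int\chi(t)e^{-iut}dt$, we have
$$
\left\langle\Theta_T,\chi e^{-i\lambda(\cdot)}\right\rangle=\sum_{k\ge0}\widehat{\chi Z_k}(\lambda-k).
$$
For all $N$ and $K$, and $k\ge1$,
$$
\widehat{\chi Z_k}(u)=\sum_{l<N}k^{d-l}\,\widehat{\chi z_l}(u)+O\left(k^{d-N}(1+|u|)^{-K}\right).
$$
Hence the sum decreases rapidly as $\lambda\to-\infty$, and as $\lambda\to+\infty$ only the terms with $|\lambda-k|<\lambda/2$ matter. In these terms we expand $k^{d-l}=(\lambda-u)^{d-l}$ in powers of $u=\lambda-k$, and use $-u\,\widehat\varphi(u)=\widehat{i\varphi'}(u)$. Each resulting sum may be extended to all $k\in\Z$ with a negligible error. The Poisson formula
$$
\sum_{k\in\Z}\widehat\varphi(\lambda-k)=2\pi\sum_{m\in\Z}\varphi(2\pi m)\,e^{-2\pi im\lambda}
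$$
then yields all the statements except (\ref{eqn:forced}).

We have $z_l(-t)=\overline{z_l(t)}$, and $i\partial_t$ preserves this symmetry; this gives the first relation in (\ref{eqn:forced}). The second follows from (\ref{eqn:z0}). Finally, $\binom{d-l}{d+1-l}=0$ for $l\le d$, so $c_{d+1,0}=z_{d+1}(0)=0$.
\hfill Q.E.D.

\bigskip

We also record a way of producing periodic densities. Suppose that $I$ is an open interval of regular values of a function $\sigma$, contained in its range. On $I$, the measure $\sigma_*(\pi^{-d}dV_M)$ has a smooth positive density $v$. Let $\eta\in\mathcal C_0^\infty(I)$ satisfy $\eta\ge0$ and $\sum_{j\in\Z}\eta(s+j)=1$. For a smooth $1$-periodic function $\varphi$, set
\begin{equation}\label{eqn:w}
w_{\eta,\varphi}=\left(\frac{\eta\,\varphi}{v}\right)\circ\sigma.
\end{equation}
This function vanishes near the critical points of $\sigma$, and
\begin{equation}\label{eqn:wfourier}
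\pi^{-d}\int_Mw_{\eta,\varphi}\,e^{it\sigma}\,dV_M=\int_\R\eta(s)\,\varphi(s)\,e^{its}\,ds.
\end{equation}
Thus $\sigma$ mod $\Z$ pushes $\pi^{-d}w_{\eta,\varphi}\,dV_M$ forward to the measure $\varphi\,ds$ on $\R/\Z$.

\section{Proof of Theorem \ref{thm:main}.}

We prove statement 1 first. The plan is to make the $c_{n,m}$ rapidly decreasing in $m$, by a suitable choice of $b$ near the critical points of $\sigma$, and then to adjust their values away from these points.

Put $e_j=(x_j^2+\xi_j^2)/2$. By a \emph{model} we mean a pair $(q,\beta)$, where $\beta\in\R$ and $q=\sum_{j=1}^dq_j$ is a quadratic form on $\R^{2d}$ in which each $q_j$ is either $\theta_je_j$ (elliptic) or $\theta_jx_j\xi_j$ (hyperbolic), with $\theta_j\in\R\setminus\{0\}$. Its \emph{character} is the Laurent series at $y=0$ of
$$
g(y)=e^{i\beta y}\prod_{q_j\text{ elliptic}}\frac{i}{2\sin(\theta_jy/2)}\ \prod_{q_j\text{ hyperbolic}}\frac{1}{2\sinh(|\theta_j|y/2)}.
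$$

\begin{defn}
A Morse function $\sigma$ on $M$ is \emph{balanced} if a model $(q_p,\beta_p)$, with character $g_p$, is attached to each critical point $p$ in such a way that:
\begin{itemize}
\item each critical value $c_p=\sigma(p)$ is an integer;
\item $\sigma=c_p+q_p$ near $p$, in Darboux coordinates centered at $p$;
\item $\sum_pg_p=0$.
\end{itemize}
Fix a real equivalence $S_p$ with the Moyal product in each of these charts. A real symbol $b$ with $b_0=\sigma$ is \emph{adapted} if, near every $p$,
\begin{equation}\label{eqn:adapted}
S_p\,b=c_p+\frac{q_p+\hbar\beta_p}{1+c_p\hbar}.
\end{equation}
\end{defn}

Every balanced function has adapted symbols: solve (\ref{eqn:adapted}) for $b$ near each $p$, and cut off the terms of positive order in $\hbar$. The denominator in (\ref{eqn:adapted}) is what allows critical points at different levels to cancel to all orders. Indeed, the eigenvalues of $T_1+B$ on $H_k$ produced by $p$ lie near $k+c_p$, and the denominator makes $1/(k+c_p)$ their effective Planck constant.

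\begin{lem}\label{lem:decay}
If $b$ is adapted to a balanced function, then $c_{n,m}=O(|m|^{-\infty})$ for every $n$.
\end{lem}

\textit{Proof.} By symmetry we may let $m\to+\infty$. For formal series whose coefficients are functions of $t>0$, write $\equiv$ when corresponding coefficients differ by functions that are $O(t^{-\infty})$ as $t\to+\infty$, together with all their derivatives.

Let $\chi_p$ be a cut-off equal to $1$ near $p$ and supported where (\ref{eqn:adapted}) holds. Each $E_l$ is $e^{it\sigma}$ times a polynomial in $t$, so by integration by parts any region free of critical points is negligible. Using this twice, together with Lemma \ref{lem:normalization}, we get
$$
\Tr\,E\equiv\sum_p(2\pi\hbar)^{-d}\int S_p(\chi_pE)\,dx\,d\xi\equiv\sum_p(2\pi\hbar)^{-d}\int\chi_p\,S_pE\,dx\,d\xi.
$$

Fix $p$ and drop it from the notation. The series $SE$ is the Moyal exponential of $it\,Sb$. Put
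$$
y=\frac{\hbar t}{1+c\hbar}=\frac{t}{k+c},\qquad k=\frac1\hbar.
$$
Mehler's formula \cite{bffls} gives
$$
SE=e^{ict}\,e^{i\beta y}\prod_{j=1}^d\frac{e^{iu_jq_j}}{\gamma_j}.
$$
Here, if $q_j$ is elliptic,
$$
\gamma_j=\cos\frac{\theta_jy}2,\qquad u_j=\frac{2}{\hbar\theta_j}\tan\frac{\theta_jy}{2},
$$
and if $q_j$ is hyperbolic, $\cos$ and $\tan$ are replaced by $\cosh$ and $\tanh$. These expressions are to be expanded in $\hbar$ at fixed $t$. Thus $u_j=t+O(\hbar)$, with coefficients polynomial in $t$.

Since $\chi=1$ near the origin, the stationary phase Lemma shows that $\int\chi\,e^{i\sum u_jq_j}\,dx\,d\xi$ agrees with the product of the Gaussian integrals
$$
\frac{2\pi i}{u_j\theta_j}\quad\text{(elliptic)},\qquad\frac{2\pi}{u_j|\theta_j|}\quad\text{(hyperbolic)}
$$
up to $O(t^{-\infty})$ at $u=(t,\dots,t)$. The same holds for all $u$-derivatives. We may therefore substitute the formal series $u_j$. The $j$-th Gaussian integral, divided by $2\pi\hbar\,\gamma_j$, is exactly the $j$-th factor of the character. Writing $g_p(y)=\sum_{\nu\ge0}g_{p,\nu}\,y^{\nu-d}$, we conclude that
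$$
\sum_lk^{d-l}z_l(t)\equiv\sum_pe^{ic_pt}g_p\left(\frac{t}{k+c_p}\right)=\sum_{p,\nu}g_{p,\nu}\,(k+c_p)^{d-\nu}\,e^{ic_pt}\,t^{\nu-d}.
$$

Now substitute $\lambda+i\partial_t$ for $k$, as in (\ref{eqn:r}). As operators,
$$
(\lambda+c_p+i\partial_t)\circ e^{ic_pt}=e^{ic_pt}\circ(\lambda+i\partial_t).
$$
Hence
$$
\sum_n\lambda^{d-n}r_n(t)\equiv\sum_{\nu}\Big(\sum_pe^{ic_pt}g_{p,\nu}\Big)\,(\lambda+i\partial_t)^{d-\nu}\,t^{\nu-d}.
$$
At $t=2\pi m$ we have $e^{ic_pt}=1$ for all $p$, and $\sum_pg_{p,\nu}=0$ for all $\nu$. The right hand side therefore vanishes there.
\hfill Q.E.D.

\begin{lem}\label{lem:morse}
Assume that $d\ge2$ or $M=\mathbb{CP}^1$. There is an integer $N_0$ with the following property. For every $\theta>0$, there is a balanced function on $M$ with $N_0$ critical points, whose distinct critical values differ by at least $5$, and such that every $q_p$ has an elliptic summand with $|\theta_j|\ge\theta$.
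\end{lem}

\textit{Proof.} For a Morse function with $n_j$ critical points of index $j$, put $P=\sum_jn_j\,i^j\in\Z[i]$. On $\mathbb{CP}^1$ a height function has $P=0$.

Suppose $d\ge2$. Inserting a cancelling pair of critical points, of indices $j$ and $j+1$, adds $i^j(1+i)$ to $P$. The values $j=0,1,2,3$ are all available, so we can add any element of the ideal $(1+i)$, which has index two in $\Z[i]$. We may thus assume that $P\in\{0,-1\}$. Inserting one more pair for each of $j=0,1,2,3$ leaves $P$ unchanged and ensures $n_2\ge2$. Let $N_0$ be the resulting number of critical points.

To a critical point we attach $\beta=0$ and the form
\begin{align*}
q&=\theta\,(-e_1-\cdots-e_r+e_{r+1}+\cdots+e_d)&&\text{if its index is }2r,\\
q&=\theta\,(-e_1-\cdots-e_r+e_{r+1}+\cdots+e_{d-1}+x_d\xi_d)&&\text{if its index is }2r+1.
\end{align*}
Put
$$
G=\frac{i}{2\sin(\theta y/2)},\qquad G'=\frac1{2\sinh(\theta y/2)}.
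$$
The two characters are $(-1)^rG^d$ and $(-1)^rG^{d-1}G'$. The sum over all critical points is therefore
$$
(\Re P)\,G^d+(\Im P)\,G^{d-1}G'.
$$
This vanishes if $P=0$.

If $P=-1$, we change the models at two points of index $2$. We attach to both of them $q=\theta(-e_1+2e_2+e_3+\cdots+e_d)$, with $\beta=\theta/2$ at one and $\beta=-\theta/2$ at the other. Together they now contribute
$$
-2\cos\frac{\theta y}{2}\cdot\frac{i}{2\sin(\theta y)}\cdot G^{d-1}=-G^d
$$
instead of $-2G^d$. The total again vanishes.

Composing the Morse function with an increasing diffeomorphism of $\R$, we make its critical values integers with the required spacing. By the Morse Lemma, it equals $c_p+q_p$ in some chart centered at $p$. Each $q_p$ is invariant under a linear reflection, so this chart may be given the same orientation as a Darboux chart at $p$. The germ of the transition map between the two charts then extends to a diffeomorphism of $M$ supported near $p$. Composing with these diffeomorphisms yields a balanced function.
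\hfill Q.E.D.

\bigskip

Next we fix the leading coefficients.

\begin{lem}\label{lem:principal}
In the situation of statement 1, there is a balanced function $\sigma$, with distinct critical values at least $5$ apart, such that every symbol $b$ with $b_0=\sigma$ satisfies $c_{0,m}=a_{0,m}$ for all $m$, and $c_{1,0}=a_{1,0}$.
\end{lem}

\textit{Proof.} By (\ref{eqn:z0}) and (\ref{eqn:r}),
$$
c_{0,m}=\pi^{-d}\int_Me^{2\pi im\sigma}\,dV_M,\qquad c_{1,0}=z_1(0)-d\,\pi^{-d}\int_M\sigma\,dV_M.
$$
So we need two things: $\sigma$ mod $\Z$ must push $\pi^{-d}dV_M$ forward to $\rho\,ds$, and $\int_M\sigma\,dV_M$ must take a prescribed real value.

Let $\sigma_0$ be given by Lemma \ref{lem:morse}, with $\theta$ to be chosen. For a smooth top degree form $\mu$, let $R[\mu]$ be the density of the push-forward of $\pi^{-d}\mu$ under $\sigma_0$ mod $\Z$. By Lemma \ref{lem:decay} with $n=0$, $R[dV_M]$ is smooth. A form supported away from the critical points has a smooth push-forward. Hence $R[\mu]$ is smooth whenever $\mu=dV_M$ near the critical points.

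Let $0\le\chi\le1$ equal $1$ near the critical points. We take it supported in coordinate balls of radius at most $1$ on which $\sigma_0=c_p+q_p$ and $|q_p|<1/2$. The function $\theta_je_j$ pushes Lebesgue measure on $\R^2$ forward to a measure with density at most $2\pi/|\theta_j|$. Integrating over the remaining variables gives
$$
R[\chi\,dV_M]\le C_d\,N_0/\theta,
$$
where $C_d$ depends only on $d$. Fix $\theta$ so large that this is less than $\frac14\min\rho$. For small $\delta>0$, the volume form $\mu_0=\big(\chi+\delta(1-\chi)\big)dV_M$ then satisfies $R[\mu_0]<\rho/2$. Thus $\varphi=\rho-R[\mu_0]$ is smooth and positive, and $\int_0^1\varphi\,ds\ge a_{0,0}/2$.

Let $I$ be the open interval between two consecutive critical values of $\sigma_0$. Since $I$ has length at least $5$, we can choose $\eta$ as in (\ref{eqn:w}) so that both $\eta$ and $\eta(\cdot-2)$ are supported in $I$. For $0\le\epsilon\le1$ set
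$$
\eta_\epsilon=(1-\epsilon)\,\eta+\epsilon\,\eta(\cdot-2),\qquad\mu^\epsilon=\mu_0+w_{\eta_\epsilon,\varphi}\,dV_M,
$$
where $w$ is formed with $\sigma_0$. Then $\mu^\epsilon$ is a positive volume form, it equals $dV_M$ near the critical points, and $R[\mu^\epsilon]=\rho$. In particular its total mass is $\pi^da_{0,0}=\mathrm{vol}(M)$.

As $\epsilon$ runs from $0$ to $1$, the integral $\int_M\sigma_0\,\mu^\epsilon$ increases continuously by
$$
2\pi^d\int_0^1\varphi\,ds\ge\mathrm{vol}(M).
$$
Adding $1$ to $\sigma_0$ increases it by $\mathrm{vol}(M)$. Therefore, for suitable $\epsilon\in[0,1]$ and $j\in\Z$, the integral $\int_M(\sigma_0+j)\,\mu^\epsilon$ takes the prescribed value.

The form $\mu^\epsilon-dV_M$ has integral zero, and has compact support in the complement of the critical set, which is connected. So it has a primitive with compact support there. Moser's argument \cite{mo} then gives a diffeomorphism $\Psi$, equal to the identity near the critical points, with $\Psi^*\mu^\epsilon=dV_M$. The function $\sigma=\sigma_0\circ\Psi+j$ is balanced, and $\sigma_*dV_M=(\sigma_0+j)_*\mu^\epsilon$, as required.
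\hfill Q.E.D.

\bigskip

We can now finish the proof of statement 1. Take $\sigma$ from Lemma \ref{lem:principal} and any symbol $b$ adapted to it. Choose $\eta$ as in (\ref{eqn:w}), supported between two consecutive critical values of $\sigma$. We argue by induction on $n\ge1$, with the hypothesis that $b$ is adapted and
\begin{equation}\label{eqn:induction}
c_{l,m}=a_{l,m}\quad(l<n,\ m\in\Z),\qquad c_{n,0}=a_{n,0}.
\end{equation}
For $n=1$ this is Lemma \ref{lem:principal}.

Replace $b$ by $b+\hbar^nw_{\eta,\varphi}$, where $\varphi$ is real, smooth and $1$-periodic. The new symbol is still adapted. The functions $z_l$ with $l<n$ do not change. By (\ref{eqn:wfourier}), $z_n(t)$ changes by $it\,\alpha(t)$, where
$$
\alpha(t)=\int_\R\eta\,\varphi\,e^{its}\,ds,\qquad\text{so that}\qquad\alpha(2\pi m)=\int_0^1\varphi\,e^{2\pi ims}\,ds.
$$
Recall that $z_{n+1}(0)$ is independent of $b$. It follows from (\ref{eqn:r}) that the $c_{l,m}$ with $l<n$ do not change, while
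$$
c_{n,m}\ \text{ changes by }\ 2\pi im\,\alpha(2\pi m),\qquad c_{n+1,0}\ \text{ changes by }\ (n-d)\,\alpha(0).
$$

For $m\ne0$ we prescribe the Fourier coefficients
$$
\alpha(2\pi m)=\frac{a_{n,m}-c_{n,m}}{2\pi im}.
$$
They decrease rapidly by Lemma \ref{lem:decay}, and they are conjugated when $m$ is replaced by $-m$. So they do define a real smooth $\varphi$, up to its mean $\alpha(0)$. If $n\ne d$, we choose $\alpha(0)$ so that $c_{n+1,0}$ becomes $a_{n+1,0}$. If $n=d$, this equality holds automatically by (\ref{eqn:forced}). Thus (\ref{eqn:induction}) holds with $n+1$ in place of $n$.

The $n$-th step alters only $b_n$, and $c_{n,m}$ depends only on $b_0,\dots,b_n$. The process therefore defines a real formal symbol, and any lower order term with this symbol has the required properties.

\bigskip

We turn to statement 2. Let $M$ be a curve and suppose that $\sum_m|c_{0,m}|<\infty$. We shall show that $M$ is a sphere.

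By (\ref{eqn:z0}), the push-forward of $dV_M$ to $\R/\Z$ has a bounded density. Hence $\sigma_*dV_M$ has a density bounded by some constant $C$. In particular, $\sigma$ is not constant. Consider the Hamiltonian flow of $\sigma$ with respect to the area form $dV_M$. On the open set of regular values the density is continuous, and its value at $s$ is the sum of the periods of the circles forming $\sigma^{-1}(s)$. So all these periods are at most $C$.

Let $W$ be a connected component of $\{d\sigma\ne0\}$. By Sard's theorem, the points lying over regular values are dense in $W$. Periods are bounded below near any point of $W$, by the flow box theorem. Passing to the limit, we see that every point of $W$ is periodic, with period at most $C$.

Each orbit in $W$ has a neighborhood that is a product of a circle and an interval, with $\sigma$ as the second coordinate. The orbit space of $W$ is therefore a connected one-dimensional manifold on which $\sigma$ is a local diffeomorphism to $\R$. Hence it is an interval, and $W$ is an open annulus, fibered by orbits $\gamma_s\subseteq\sigma^{-1}(s)$ with $s_-<s<s_+$.

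As $s\to s_\pm$, the orbit $\gamma_s$ leaves every compact subset of $W$. Since $d\sigma=0$ on $\partial W$, the speed along $\gamma_s$ tends uniformly to zero. The periods are bounded, so the length of $\gamma_s$ tends to zero. Consequently $\gamma_s$ bounds a closed disc $D_s$ whose diameter tends to zero.

Fix $s_0\in(s_-,s_+)$. Choose $s_1<s_0<s_2$ such that $D_{s_1}$ and $D_{s_2}$ have smaller diameter than $\gamma_{s_0}$, and let $W'$ be the closed annulus formed by the $\gamma_s$ with $s_1\le s\le s_2$. For $j=1,2$, the connected set $W'\setminus\gamma_{s_j}$ does not meet $\partial D_{s_j}$. It is not contained in $D_{s_j}$, since it contains $\gamma_{s_0}$. So it is disjoint from $D_{s_j}$. In particular, the disc $D_{s_1}$ misses $\partial D_{s_2}$ and contains $\gamma_{s_1}$, which lies outside $D_{s_2}$. The two discs are therefore disjoint. Thus $D_{s_1}\cup W'\cup D_{s_2}$ is a sphere embedded in the connected surface $M$, and so it is all of $M$.

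This proves the Theorem.
\hfill Q.E.D.

\section{Proof of Corollary \ref{cor:main}.}

Let $M$ be a curve of positive genus and $f>0$ a compatible Hamiltonian. The Hamiltonian vector field of $f$ is holomorphic and has a zero, so it vanishes identically. Thus $f$ is constant, and $T_f+B=f\,(T_1+B/f)$. By statement 2 of the Theorem and Lemma \ref{lem:trace}, the trace of this operator has infinitely many singular points. It is therefore not silent.

From now on let $d\ge2$ or $M=\mathbb{CP}^1$, and put $a=c_1(A)^d/d!$. Let $J\subseteq\Z$ be a symmetric set containing $0$. Apply statement 1 of the Theorem with
$$
a_{0,0}=a,\qquad a_{1,m}=e^{-|m|}\quad(m\in J\setminus\{0\}),
$$
and all other $a_{n,m}$ equal to zero. By Lemma \ref{lem:trace}, the singular support of the resulting trace is $2\pi J$. This proves statement 1 of the Corollary, and for $J=\{0\}$ we obtain a silent operator $T$.

For this $T$, compare $\Theta_T$ with
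$$
\Theta_0(\tau)=a\int_0^\infty s^d\,e^{is\tau}\,ds=c_1(A)^d\left(\frac{i}{\tau+i0}\right)^{d+1}.
$$
Both distributions are smooth for $\tau\ne0$. Let $\chi$ be a cut-off equal to $1$ near $0$. Paired with $\chi e^{-i\lambda(\cdot)}$, each of them gives $2\pi a\lambda^d+O(\lambda^{-\infty})$ as $\lambda\to+\infty$, and a rapidly decreasing function as $\lambda\to-\infty$. Their difference is therefore smooth, which is (\ref{eqn:pure}).

Let $\mathcal N(\lambda)$ be the number of eigenvalues of $T$ not exceeding $\lambda$. We apply the Tauberian argument of \cite{dg}. Take an even Schwartz function $\psi>0$ with integral $1$ and compactly supported Fourier transform, and set $\psi_\epsilon=\epsilon^{-1}\psi(\cdot/\epsilon)$. By (\ref{eqn:pure}), for each $\epsilon>0$ and as $\lambda\to+\infty$,
$$
(d\mathcal N*\psi_\epsilon)(\lambda)=a\lambda^d+O_\epsilon(\lambda^{d-1}),\qquad(\mathcal N*\psi_\epsilon)(\lambda)=\frac{a\,\lambda^{d+1}}{d+1}+O_\epsilon(\lambda^{d-1}).
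$$
The first estimate bounds the number of eigenvalues in $[\lambda,\lambda+\epsilon]$ by $C\epsilon\lambda^d+O_\epsilon(\lambda^{d-1})$, with $C$ independent of $\epsilon$. A bound of the same form follows for $|\mathcal N-\mathcal N*\psi_\epsilon|$. Since $\epsilon$ is arbitrary, $\mathcal N(\lambda)=a\lambda^{d+1}/(d+1)+o(\lambda^d)$, and hence
\begin{equation}\label{eqn:eigen}
\lambda_j=\left(\frac{(d+1)!\;j}{c_1(A)^d}\right)^{1/(d+1)}+o(1).
\end{equation}

Finally, let $T''$ be an operator on $(M',A')$ satisfying (\ref{eqn:pure}). Put $T'=\kappa T''$, where $\kappa>0$ and $\kappa^{d+1}=c_1(A')^d/c_1(A)^d$. Then $T'$ is the sum of $T_\kappa$ and a lower order term, and $\Theta_{T'}(\tau)=\Theta_{T''}(\kappa\tau)$. So $T$ and $T'$ satisfy (\ref{eqn:pure}) and (\ref{eqn:eigen}) with the same constant $c_1(A)^d$, and statement 3 follows.
\hfill Q.E.D.

\end{document}
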